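\documentclass[preprint,pre,nofootinbib,showpacs,showkeys]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\Uin}{U_{\mathrm{in}}}
\begin{document}
\title{Flow-distributed oscillation in a modulated flow: locking at every integer ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodically modulated flow can convert the stationary waves of
flow-distributed oscillation into travelling waves locked to the modulation.
Simulations have shown the ratios 1:1, 2:1 and 3:1. For a class of two-species
oscillators that includes the simulated FitzHugh-Nagumo model, we prove that
every ratio $n$:1 occurs, and that fractional ratios are impossible above an
explicit mean velocity. At large mean velocity we identify two routes to
locking. Flow reversal produces resonance tongues around curves given in closed
form. Arbitrarily weak modulation, acting on a weak inlet signal, produces
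successive stationary, 1:1, \ldots, $n$:1 zones. We calculate the positions of
these zones and the rule that selects the last one.
\end{abstract}
\pacs{82.40.Ck, 47.70.Fw}
\keywords{Open reactive flows, frequency locking, entrainment, wave selection}
\maketitle

A chemical oscillator carried by an open flow lays its cycle out in space when
its phase is fixed at the inlet. These flow-distributed oscillations (FDO) were
predicted in \cite{Kuznetsov,Andresen} and observed in \cite{Kaern}. The same
mechanism acts behind the tip of a growing medium and has been applied to
biological segmentation \cite{Hunding}. At constant velocity, the dispersion
relation, the nonlinear waveforms and the response to periodic inlet signals
have been studied in detail \cite{General,Boundary,Miguez}. Less is known about
pulsating flow. McGraw and Menzinger \cite{MM} found numerically that velocity
modulation can break stationary waves and replace them with travelling waves at
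one, two or three times the modulation frequency. They saw no fractions such as
2/3, and left open which ratio is selected and where the transitions occur. We
know of no later analysis of these questions.

We study the reaction-advection-diffusion equation
\begin{equation}
U_t=f(U)-v(t)U_x+DU_{xx},\qquad x>0,\qquad U(0,t)=\Uin, \label{RAD}
\end{equation}
for a vector $U$ of concentrations. The velocity is smooth, with period
$T=2\pi/\omega_v$ and mean $v_0>0$. The rate function $f$ is smooth and points
inward on all large level sets of some positive quadratic form. We fix one such
solid ellipsoid $\mathcal B$ containing the inlet and initial values. Solutions
remain in $\mathcal B$ \cite{Weinberger}.

We prove three results. Theorem 1 excludes fractional ratios above a threshold
in $v_0$, whatever the amplitude and waveform of the modulation. Theorem 2 shows
that sinusoidal modulation produces every integer ratio when the flow reverses.
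Theorem 3 obtains every integer ratio at arbitrarily weak modulation, together
with the transition distances and a selection rule. Theorems 2 and 3 require
$D/v_0^2$ to be small, but they concern the full nonlinear equation at $D>0$ and
hold arbitrarily far downstream.

By a \emph{planar oscillator} we mean two-species kinetics with an unstable
focus at $U=0$, with eigenvalues $\alpha\pm i\Omega$ ($\Omega>0$), whose other
trajectories all approach a hyperbolic limit cycle of period
$T_0=2\pi/\omega_0$. Our example is the FitzHugh-Nagumo (FN) model with the
parameters of \cite{MM},
\begin{equation}
f(X,Y)=\begin{pmatrix}5(X-X^3-Y)\\ 2X-Y\end{pmatrix},\qquad \alpha=2,\quad\Omega=1.
\label{FN}
\end{equation}
The form $2X^2+5Y^2$ has derivative $20X^2-20X^4-10Y^2$, which is negative far
from the origin. The condition on the cycle follows from a classical argument
for Li\'enard equations. We have $\ddot X+F\dot X+G'(X)=0$, where $F=15X^2-4$
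and $G$ is the primitive of $5X+5X^3$ that vanishes where $F$ does. The energy
$H=\dot X^2/2+G$ obeys $\dot H=-F\dot X^2$. It is nondecreasing wherever
$H\le0$, so $H>0$ on every periodic orbit. Then $\oint\dot H/H\,dt=0$ gives
$\oint F\,dt=\oint FG/H\,dt>0$. Every periodic orbit is therefore hyperbolic and
stable. By the Poincar\'e-Bendixson theorem there is exactly one, and it
attracts every point but the origin.

It is convenient to transfer the modulation to the boundary. Put
\[
\xi(t)=\int_0^t(v-v_0)\,dt',\qquad s=\frac{x-\xi(t)}{v_0},\qquad \ep=\frac{D}{v_0^2}.
\]
The inlet then lies at $s=-\xi(t)/v_0$, and Eq.~(\ref{RAD}) becomes
\begin{equation}
LU=f(U),\qquad L=\partial_t+\partial_s-\ep\,\partial_s^2. \label{L}
\end{equation}
From now on $\partial_t$ is taken at fixed $s$. We call a fixed value of $s$ a
\emph{station}.

Our main tool is the maximum principle. Given a norm, we write $L\|W\|\le g$ if
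$\ell(LW)\le g$ for every linear functional $\ell\le\|\cdot\|$ with
$\ell(W)=\|W\|$ at the point in question. Where $\|W\|-h$ has a maximum, so does
$\ell(W)-h$, and hence the scalar comparison theorem applies to $\|W\|$.

We also need a version without initial data. Suppose that $W$ is $T$-periodic,
$W=o(e^{s/2\ep})$ and $L\|W\|\le g(\|W\|,s)$, where $g$ has Lipschitz constant
below $1/4\ep$ in its first argument. If $h(s)\ge0$ satisfies $Lh\ge g(h,s)$ and
bounds $\|W\|$ at the inlet or at a station, then it bounds $\|W\|$ everywhere
downstream. Otherwise the strict supersolution $h+ce^{s/2\ep}$ would touch
$\|W\|$ from above for some $c>0$. In particular, if $L\|W\|\le\Lambda\|W\|$ with
$0<4\ep\Lambda<1$, then
\begin{equation}
\max_t\|W(s,t)\|\le e^{2\Lambda(s-s')}\max_t\|W(s',t)\|,\qquad s\ge s'. \label{causal}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that, in some norm, the
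Jacobian satisfies $\|e^{tf'(U)}\|\le e^{\Lambda t}$ for all $t\ge0$ and
$U\in\mathcal B$. If $v_0^2>4D\Lambda$, then Eq.~(\ref{RAD}) has exactly one
$T$-periodic solution in $\mathcal B$. Every solution in $\mathcal B$ converges
to it exponentially in time, uniformly on bounded intervals of $x$. For the FN
model this holds whenever $v_0^2\ge11D$.}

\smallskip\noindent\emph{Proof.} The hypothesis is equivalent to
$\ell(f'(U)W)\le\Lambda\|W\|$ for all $W$ and all $\ell$ as above. The difference
$W$ of two solutions therefore obeys $L\|W\|\le\Lambda\|W\|$. It vanishes at the
inlet, so comparison gives
\[
\|W\|\le(\operatorname{diam}\mathcal B)\,
\exp\Big[\frac{s}{2\ep}-\Big(\frac1{4\ep}-\Lambda\Big)t\Big].
\]
Applied to $U(s,t+T)-U(s,t)$, this shows that $U(s,t+jT)$ converges to a periodic
solution as $j\to\infty$. The same bound gives uniqueness and attraction.

For the FN model, $f'(U)=J-15X^2\operatorname{diag}(1,0)$ with $J=f'(0)$. The
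trajectory of $J-\Lambda$ starting at $(0,-1)$ is
\[
(X,Y)=e^{-(\Lambda-2)t}\,(5\sin t,\ 3\sin t-\cos t).
\]
The first maximum of $Y$ is $\sqrt{10}$ for $\Lambda=2$. For $\Lambda=11/4$ it is
$(8/\sqrt{10})\exp(-\frac34\arctan3)<1$. Choose $\Lambda\in(2,11/4)$ so that it
equals 1. It is then attained at $X=(1+\Lambda)/2$. Follow the trajectory to this
point, continue horizontally to $(0,1)$, and close the curve by reflection
through the origin. The tangent always turns left, through a total of $2\pi$, so
the curve bounds the unit ball of a norm.

The field $J-\Lambda$ is tangent to the arcs. On the top segment
$\dot Y=2X-1-\Lambda\le0$, and the bottom segment is symmetric. Thus
$\ell(JW)\le\Lambda\|W\|$. The ball lies in $|Y|\le1$ and contains $(0,\pm1)$, so
it is also invariant under contraction of $X$. Hence
$\ell(\operatorname{diag}(1,0)W)\ge0$, and the hypothesis holds with
$4\Lambda<11$. \hfill$\square$\medskip

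This proof combines the contraction approach to entrainment \cite{Russo} with an
exponential weight \cite{Sattinger}. Building the norm from a worst-case
trajectory is a device from switched systems \cite{Boscain}. The resulting FN
threshold $\sqrt{11D}$ is about 17\% above the onset $\sqrt{8D}$ of absolute
instability.

We call the periodic solution the \emph{response}. For a planar oscillator it
makes a whole number of turns around the origin per period, at every position
where it does not vanish. This number is the \emph{local ratio} of the mean
frequency to $\omega_v$. Theorem 1 thus rules out 2/3 and all other fractions.

For $n\ge1$ we say that the response is \emph{$n$:1 locked} if it converges
exponentially as $s\to\infty$, uniformly in $t$, to a travelling wave
$\Phi((1-k)t+ks)$ that has least period $T/n$ in $t$ and circles the origin once
in that time. We call it 0:1 locked, or \emph{stationary}, if far downstream it
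stays near the cycle with local ratio zero and $U_t\to0$ exponentially. In the
laboratory these patterns carry the rigid displacement $\xi(t)$.

From here on $f$ is a planar oscillator and
\[
v(t)=v_0(1+m\cos\omega_vt).
\]
We use the Euclidean norm, and $\Lambda$ is a Lipschitz constant of $f$ on
$\mathcal B$. Theorem 1 then applies for all small $\ep$.

Consider first the kinematic limit $\ep=0$. A fluid element keeps its label
$z=t-s$, and the label at the inlet is
\[
\chi(t)=t+(m/\omega_v)\sin\omega_vt.
\]
Let $\tau(z)$ be the last time at which $\chi=z$, and let $\varphi_t$ be the flow
of $\dot U=f(U)$. For $s>m/\omega_v$ the kinematic solution is
$\varphi_{t-\tau(z)}(\Uin)$. If $m\le1$, then $\tau$ is continuous. If $m>1$,
some fluid leaves again through the inlet, and $\tau$ jumps once per period. The
jump $\Delta\tau$ separates a local minimum of $\chi$ from the preceding time
with the same value of $\chi$. At the minimum, $\cos\omega_vt=-1/m$ and
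$\sin\omega_vt<0$. Therefore $\psi=\omega_v\Delta\tau$ is the unique root in
$(0,2\pi)$ of $\psi-\sin\psi=\sqrt{m^2-1}\,(1-\cos\psi)$.

Neighboring elements thus differ in age by $\Delta\tau$. If $\Delta\tau=nT_0$,
they are nevertheless in the same state, and $n$ wavelengths have been removed
from the pattern. This happens on the curves
\begin{equation}
m=\bigg[1+\Big(\frac{\psi-\sin\psi}{1-\cos\psi}\Big)^2\bigg]^{1/2},\qquad
\psi=\frac{2\pi n\omega_v}{\omega_0}\in(0,2\pi). \label{tongue}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{For every planar oscillator the
following holds when $\ep>0$ is sufficiently small.}

\emph{(a) If $0\le m\le1$ and $\Uin\ne0$, the response is stationary.}

\emph{(b) If $\Uin$ lies on the limit cycle and $(\omega_v,m)$ satisfies
Eq.~(\ref{tongue}) for an integer $n\ge1$, the response is $n$:1 locked.}

\emph{The bound on $\ep$ depends on $(\omega_v,m,\Uin)$. Each conclusion extends
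to a neighborhood of these parameters that does not shrink as $\ep\to0$.}
\medskip

All the curves (\ref{tongue}) start at $\omega_v=0$, $m=1$, and at each depth
$m>1$ every ratio occurs at some frequency. For example, $m=\sqrt{1+\pi^2/4}$ and
$\omega_v=\omega_0/2n$ give $n$:1.

Kinematics alone cannot prove this, since diffusion has an effect of order one at
$s\sim1/\ep$. We must show that it breaks no further fronts and produces a
uniform wave. Near the cycle there are smooth coordinates $Z=(\theta,r)$, with
$\theta$ defined modulo $T_0$, in which the kinetics reads $\dot\theta=1$,
$\dot r=-\kappa r$ with $\kappa>0$. Here $\theta$ is the asymptotic phase
\cite{Guckenheimer}, and $r$ comes from linearizing the return map on an isochron
\cite{Sternberg}. Equation (\ref{L}) becomes
\begin{equation}
LZ=(1,-\kappa r)+\ep\,Q(Z)[Z_s,Z_s], \label{Z}
\end{equation}
where $Q$ is bilinear with smooth coefficients. We lift $\theta$ to a real
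variable.

\medskip\noindent\textbf{Lemma.} \emph{There is $\eta>0$, depending only on $f$
and $\mathcal B$, with the following property. Fix $K_0$ and a compact range of
periods $T$, and let $\ep$ be sufficiently small. Suppose that a smooth
$T$-periodic solution of Eq.~(\ref{L}) on $s\ge0$, with values in $\mathcal B$,
satisfies
\[
|Z(0,t)-(\theta_0(t),0)|\le\eta,\qquad |\theta_0'|\le K_0,\qquad
\theta_0(t+T)=\theta_0(t)+\nu T,
\]
where $|\nu|T=nT_0$. Then it stays near the cycle for all $s\ge0$ and is $n$:1
locked.}
\medskip

Phase modulations of wave trains on the whole line are treated in
\cite{DSSS,Alexopoulos}. Here the data are given at a boundary, and we argue
directly.

\smallskip\noindent\emph{Proof.} Constants $C_0$ depend only on $f$ and
$\mathcal B$. Constants $C$ and $c$ may also depend on $K_0$ and the range of
$T$, but not on $\ep$.

In the variables $(z,t)$ we have $L=\partial_t-\ep\partial_z^2$. The
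\emph{cylinder of radius $R$} at $(z,t)$ is the set $|z'-z|\le R$,
$0\le t-t'\le R^2/\ep$. For $\kappa'\ge0$, the interior gradient estimate for the
heat equation \cite{Lieberman}, applied to $e^{\kappa'(t'-t)}w$, gives
\begin{equation}
|w_s|\le C_0\Big(\frac1R\sup|w|+\frac R\ep\sup|(L+\kappa')w|\Big), \label{int}
\end{equation}
with suprema over the cylinder. Apply this with $R=\sqrt\ep/4$ to the derivatives
of Eq.~(\ref{L}). If $U_s=O(1)$ on a range of stations, then one unit inside that
range
\begin{equation}
U_{ss}=O(\ep^{-1/2}),\qquad U_{sss}=O(\ep^{-1}),\qquad
U_t+U_s=f(U)+O(\sqrt\ep). \label{kin}
\end{equation}

\emph{Step 1: the gradient becomes bounded.} After smoothing $\theta_0$ we may
assume $|\theta_0''|\le C$, with $2\eta$ in place of $\eta$. Let
$Z_0=(\theta_0(t-s)+s,0)$ and $W=Z-Z_0$. By Eq.~(\ref{Z}),
\begin{equation}
|LW+(0,\kappa r)|\le\ep\,(C_0|W_s|^2+C). \label{W}
\end{equation}
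Since $L(|W|^2)=2W\cdot LW-2\ep|W_s|^2$, we get $L(|W|^2)\le C\ep$ wherever
$|W|\le1/C_0$.

Suppose that $|W|\le4\eta$ on $[0,s^*]$. The function $U_0$ with coordinates
$Z_0$ solves Eq.~(\ref{L}) up to $O(\ep)$. Comparison starting at $s^*$ gives
$|U-U_0|\le C_0\eta+C\ep$ on $[s^*,s^*+1]$. For small $\eta$, the inequality
$L(|W|^2)\le C\ep$ therefore holds on $[0,s^*+1]$. The maximum principle on this
interval yields
\[
|W|^2\le4\eta^2+C\ep s+e^{(s-s^*-1)/\ep}.
\]
Choose $S>0$ with $CS\le\eta^2$. If $s^*\le S/\ep$, then $|W|<3\eta$ at $s^*$. By
continuity, $|W|\le4\eta$ on all of $[0,S/\ep]$.

Let $d$ be the largest radius, at most 1, whose cylinder lies in
$0\le s\le S/\ep$, and put $\Theta=\max d|W_s|$. If $\Theta>2\sqrt\eta$, apply
Eq.~(\ref{int}) at a maximizing point with $R=\sqrt\eta\,d/\Theta\le d/2$. On this
cylinder $|W_s|\le2\Theta/d$, so Eq.~(\ref{W}) gives
$\Theta\le C_0\sqrt\eta\,\Theta+C$. We fix $\eta$ so small that
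$C_0\sqrt\eta\le1/2$. In either case $\Theta\le C$. Thus $|Z_s|\le K_1$ on
$[S/2\ep,\,S/\ep-1]$, with $K_1$ independent of $\ep$.

\emph{Step 2: the wavenumber evens out.} Put $K=|1-\nu|+2K_1+2$. Now let
$s^*\le\infty$ be maximal such that $|Z_s|\le K$ and $|r|\le5\eta$ between
$S/2\ep$ and $s^*$. If $s^*$ is finite, Eq.~(\ref{causal}) bounds $U_s$ up to
$s^*+4$. Then Eq.~(\ref{kin}) holds up to $s^*+3$ and keeps $U$ in the coordinate
neighborhood there.

By Eqs.~(\ref{Z}) and (\ref{kin}), the material derivative $P=Z_t+Z_s$ satisfies
$P=(1,-\kappa r)+O(\sqrt\ep)$ and $P_s=O(1)$. With $e=(0,1)$, define bounded
$T$-periodic functions $k$ and $b$ by
\[
Z_s=kP+be.
\]
Both $Z_s$ and $P$ solve the linearization of Eq.~(\ref{Z}). This has the form
$LV=-\kappa(e\cdot V)e+\ep(B_1V_s+B_0V)$ with bounded matrices $B_0,B_1$.
Subtracting $k$ times the equation for $P$ from the equation for $Z_s$ gives
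\[
(Lk)P+(Lb+\kappa b)e=\ep\,[\,2k_sP_s+B_1(k_sP+b_se)+bB_0e\,].
\]
Since $P$ and $e$ are uniformly independent,
\begin{equation}
|Lk|+|Lb+\kappa b|\le C\ep\,(|k_s|+|b_s|+|b|). \label{kb}
\end{equation}
The function $k$ itself has dropped out of the right side, so we may subtract any
constant from it.

Take stations $3S/4\ep\le p\le p'\le s^*$ with $p'-p\le1/\ep$. Let $A$ be the
oscillation (maximum minus minimum) of $k$ plus the maximum of $|b|$, both over
$p-3\ep^{-1/2}\le s\le p'+1$. We make four estimates, each on a slightly smaller
range than the one before.

(i) Equation (\ref{int}) at radii of order $\sqrt\ep$ gives
$|k_s|+|b_s|\le C\ep^{-1/2}A$. The gradient terms in Eq.~(\ref{kb}) carry a
factor $O(\sqrt\ep)$ and are absorbed by weighting with the radius, as in Step 1.

(ii) Using (i) in Eq.~(\ref{int}) with $R=\ep^{1/4}$ improves this to
$|k_s|+|b_s|\le C\ep^{-1/4}A$.

(iii) Now $|Lb+\kappa b|\le C\ep^{3/4}A$, and the maximum principle gives
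$|b|\le C\ep^{3/4}A$. The contributions of the two ends are bounded by translates
of $Ae^{-\kappa s/2}$ and $Ae^{s/\ep}$ and are exponentially small.

(iv) Equation (\ref{int}) with $R=\sqrt\ep$ then gives $|b_s|\le C\ep^{1/4}A$.

On $[p,p'+\frac12]$ we have obtained
\begin{equation}
|b|\le C\ep^{3/4}A,\qquad |Lk|\le C\ep|k_s|+C\ep^{5/4}A. \label{k}
\end{equation}
Compare $\pm k$ with its maximum at $p$ plus
$2C\ep^{5/4}A(s-p)+Ae^{(s-p'-1/2)/2\ep}$. If $\mathcal O(s)$ denotes the
oscillation of $k$ at the station $s$, the result is
\begin{equation}
\operatorname*{osc}_{p\le s\le p'}k\le\mathcal O(p)+C\ep^{1/4}A. \label{osc1}
\end{equation}

We next use a standard consequence of the parabolic Harnack inequality
\cite{KS,Lieberman}. Suppose that $|k_{\tilde t}-k_{zz}|\le C|k_z|+\gamma$ on a
rectangle $|z|\le2T$ of duration between $1/2$ and 1. Then the oscillation of $k$
over $|z|\le T$ and the later half of the time interval is at most $1-c$ times
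its oscillation over the rectangle, plus $C\gamma$, where $0<c<1$.

When $p'=p+1/\ep$, Eq.~(\ref{k}) lets us apply this with $\tilde t=\ep t$,
$p+2T\le t\le p'-2T$ and $\gamma=C\ep^{1/4}A$. The smaller rectangle contains a
full period at the station $p+3/4\ep$. Using Eq.~(\ref{osc1}) from $p$, and again
from that station, we find
\begin{equation}
\mathcal O(p+1/\ep)\le(1-c)\,\mathcal O(p)+C\ep^{1/4}A. \label{osc2}
\end{equation}

Suppose that $s^*$ is finite. Since $A\le C$, iteration of Eqs.~(\ref{osc1}) and
(\ref{osc2}) from $p_0=3S/4\ep$ gives $\mathcal O(s^*)\le2K_1+o(1)$ as
$\ep\to0$. The time average of $\theta_t$ is $\nu$, and $k$, $\theta_s$ and
$1-\theta_t$ agree up to $O(\sqrt\ep)$. So $k$ has average $1-\nu+O(\sqrt\ep)$,
and $|\theta_s|\le K-2+o(1)$ at $s^*$. Integrating
$r_t+r_s=-\kappa r+O(\sqrt\ep)$ gives $r=o(1)$ at $s^*$, and then
$r_s=b+k\,e\cdot P=o(1)$. Both inequalities defining $s^*$ are strict there,
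which is a contradiction. Hence $s^*=\infty$.

\emph{Step 3: convergence.} Let $p_j=p_0+j/\ep$, and let $A_j$ be the oscillation
of $k$ plus the maximum of $|b|$ on $[p_j,p_{j+1}]$. Put
$\Sigma_j=A_{j-1}+A_j+A_{j+1}$. For $j\ge1$, Eqs.~(\ref{k})--(\ref{osc2}) give
\[
A_j\le\mathcal O(p_j)+C\ep^{1/4}\Sigma_j,\qquad
\mathcal O(p_{j+1})\le(1-c)\,\mathcal O(p_j)+C\ep^{1/4}\Sigma_j.
\]
Divide the bounded sequences $A_j$ and $\mathcal O(p_j)$ by $(1-c/2)^j+\gamma$,
with $\gamma>0$, and call the suprema $\bar A$ and $\bar{\mathcal O}$. Then
$\bar A\le\bar{\mathcal O}+C\ep^{1/4}\bar A+C$ and
$\bar{\mathcal O}\le(1-c/2)\bar{\mathcal O}+C\ep^{1/4}\bar A+C$. For small $\ep$
both are bounded independently of $\gamma$, so $A_j$ decays geometrically. Thus
$k$ tends to a constant $k_\infty=1-\nu+O(\sqrt\ep)$, and
\begin{equation}
(1-k_\infty)U_s-k_\infty U_t\to0\quad\text{exponentially as }s\to\infty. \label{dir}
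\end{equation}

If $n=0$, the time average of the $\theta$ component of Eq.~(\ref{dir}) forces
$k_\infty=1$, so $U_t\to0$ exponentially. If $n\ge1$, then $k_\infty\ne1$.
Integrating Eq.~(\ref{dir}) along the level lines of $(1-k_\infty)t+k_\infty s$
shows that $U$ converges exponentially to a wave
$\Phi((1-k_\infty)t+k_\infty s)$, which makes $n$ turns in time $T$. Its profile
solves $\Phi'-\ep k_\infty^2\Phi''=f(\Phi)$. Two bounded solutions of this
equation that agree at one point agree from then on. This follows from
Eq.~(\ref{causal}) with $\ep k_\infty^2$ in place of $\ep$, or from ordinary
uniqueness if $k_\infty=0$. So $\Phi$ traces a simple closed curve. Such a curve
circles the origin only once, and the least period in $t$ is $T/n$.
\hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} Fix a station $\bar s>m/\omega_v$ and
consider the kinematic signal $\Gamma(t)=\varphi_{t-\tau(t-\bar s)}(\Uin)$. The
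age $t-\tau(t-\bar s)$ is $T$-periodic. In case (a) it is continuous, and for
large $\bar s$ the loop $\Gamma$ has $|r|\le\eta/4$ and a periodic phase. In case
(b) the age drops by $nT_0$ once per period. Then $\Gamma$ is a continuous loop
on the cycle whose continuous phase gains $nT_0$ per period. In both cases we
approximate the phase within $\eta/4$ by a smooth function $\theta_0$. By the
Lemma, it suffices to show that $U(\bar s,t)$ is uniformly close to $\Gamma(t)$
over one period.

Fix a label $z_0$ and a small $d>0$, and let $t_0=\tau(z_0-d)$. We claim that all
times $t\ge t_0$ with $|\chi(t)-z_0|\le d$ lie within $o(1)$ of $t_0$ or, in case
(b), of $t_0+\Delta\tau$, uniformly as $d\to0$. Indeed, along any convergent
sequence of such pairs, the limit satisfies $\chi(t)=\chi(t_0)$ and
$\chi\ge\chi(t_0)$ after $t_0$. Either $t=t_0$, or $t$ is a local minimum of
$\chi$ and $t-t_0=\Delta\tau$. Since $\varphi_{\Delta\tau}(\Uin)=\Uin$ in case
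(b), at all these times $|\varphi_{t-t_0}(\Uin)-\Uin|\le\delta(d)$, with
$0<\delta(d)\to0$.

Now compare $U$ with the spatially uniform solution $\varphi_{t-t_0}(\Uin)$ on the
domain $t\ge t_0$, $z\le\chi(t)$. The function
\[
h=e^{\Lambda(t-t_0)}\Big\{2\delta(d)+\frac{4\operatorname{diam}\mathcal B}{d^2}
\big[(z-z_0)^2+2\ep(t-t_0)\big]\Big\}
\]
satisfies $Lh=\Lambda h$. It exceeds $\operatorname{diam}\mathcal B$ where
$|z-z_0|\ge d/2$, which includes the whole domain at $t=t_0$. On the rest of the
inlet it bounds the difference, by the claim. It therefore bounds the difference
everywhere. At $z=z_0$, $t=z_0+\bar s$, the elapsed time $t-t_0$ is at most
$\bar s+d+m/\omega_v$. The error there is at most $C(\delta(d)+\ep/d^2)$.
Moreover $\varphi_{t-t_0}(\Uin)\to\Gamma(t)$ uniformly as $d\to0$. Choosing first
$d$ and then $\ep$ gives the required closeness.

The same $h$ works if $\chi$ is changed by less than $d/2$ on the bounded time
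interval involved, and the inlet value by less than $\delta(d)$. After rescaling
the time in $\theta_0$ to the new period, this proves the statement about
neighborhoods. \hfill$\square$\medskip

Diffusion opens a second route to locking, for which no reversal is needed. The
modulation generates sidebands at the frequencies $j\omega_v$, and diffusion lets
some of them grow faster than the stationary wave. If $\Uin$ is close to the
focus, they have room to overtake it one after another.

Identify the concentration plane with $\mathbb C$ so that $f'(0)$ is
multiplication by $\mu=\alpha+i\Omega$, and put $a=|\Uin|$. The linear modes
controlled by the inlet are $e^{\lambda_js+ij\omega_vt}$, where
\cite{General,Boundary}
\begin{equation}
\lambda_j=\frac{1-\sqrt{1-4\ep(\mu-ij\omega_v)}}{2\ep}. \label{disp}
\end{equation}
The growth rate $\sigma_j=\operatorname{Re}\lambda_j$ decreases with
$|\Omega-j\omega_v|$. Its maximum is attained at $j=N$, the largest integer below
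$\Omega/\omega_v+1/2$. For small $\ep$ the gaps
\[
\Delta_j=\sigma_j-\sigma_{j-1}=\ep\,\omega_v[2\Omega-(2j-1)\omega_v]+O(\ep^2),
\qquad 1\le j\le N,
\]
are positive and decreasing. Define $s_0=\beta_0=0$ and
\begin{equation}
s_j=\frac{\ln(1/m)}{\Delta_j},\qquad \beta_j=\frac{\sigma_j}{\Delta_j}-j,
\qquad 1\le j\le N. \label{sj}
\end{equation}
For $m<1$ both sequences increase, since $\beta_1=\sigma_0/\Delta_1$ and
$\beta_{j+1}-\beta_j=\sigma_j(1/\Delta_{j+1}-1/\Delta_j)$.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix a planar oscillator and
$\omega_v$. For each sufficiently small $\ep>0$ there is a constant $C_\ep$ with
the following property. Let $0<m\le1/C_\ep$, $0\le n\le N$ and
\begin{equation}
C_\ep\,m^{\beta_{n+1}}\le a\le m^{\beta_n}/C_\ep, \label{rule}
\end{equation}
where for $n=N$ the lower bound is replaced by $a>0$. Then the response is $n$:1
locked. For $0\le j<n$ its local ratio is $j$ on
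$s_j+C_\ep\le s\le s_{j+1}-C_\ep$. The local ratio is $n$ for all
$s\ge s_n+C_\ep$.}

\smallskip\noindent\emph{Proof.} Constants $C$ are independent of $\ep$, $m$ and
$a$. Constants $C_\ep$ may depend on $\ep$.

\emph{Step 1: the sidebands.} Let $u$ be the periodic solution of $Lu=\mu u$ with
inlet value $\Uin$ and $|u|\le Cae^{2\alpha s}$. It exists by the proof of
Theorem 1, with this supersolution in place of $\mathcal B$. We approximate
$u/\Uin$ by $\sum_{|j|\le N}u_j(m)e^{\lambda_js+ij\omega_vt}$ and require the value
1 at the inlet $s=-(m/\omega_v)\sin\omega_vt$, order by order in $m$. Starting
from $u_0=1$, the error at order $m^l$ contains only harmonics $|j|\le l$, and it
is removed by correcting those $u_j$. This yields polynomials $u_j=O(m^{|j|})$
with inlet error $O(m^{N+1})$.

For $j\ge0$ write $u_j=c_jm^j+O(m^{j+1})$. Collecting the powers of
$\zeta=me^{i\omega_vt}$ gives the triangular system
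\[
\sum_{j=0}^Nc_j\,\zeta^j\exp\Big(-\frac{\lambda_j\zeta}{2i\omega_v}\Big)=1+O(\zeta^{N+1}).
\]
As $\ep\to0$ we have $\lambda_j\to\mu-ij\omega_v$. In this limit the system is the
expansion of $e^{\mu\zeta/2i\omega_v}$ in powers of $\zeta e^{\zeta/2}$, and
Lagrange inversion gives
\[
c_j\to\frac{\mu(\mu-ij\omega_v)^{j-1}}{j!\,(2i\omega_v)^j}\ne0 .
\]
So $|c_0|,\dots,|c_N|$ are bounded above and away from zero for small $\ep$.

By comparison, the remainder is $O(m^{N+1})$ at $s=1/2$. Downstream its Fourier
coefficients are multiples of $e^{\lambda_js}$, since the other root
$1/\ep-\lambda_j$ violates the growth bound. We have $\sigma_j\le\sigma_N$, and
$\sigma_j\to-\infty$ like $-|j|^{1/2}$. The remainder and its first derivatives
are therefore at most $C_\ep m^{N+1}e^{\sigma_Ns}$ for $s\ge1$. The terms with
$j<0$ are $O(me^{\sigma_0s})$. Consequently, for $s\ge1$,
\begin{equation}
\Big|u-\Uin\sum_{j=0}^Nc_jm^je^{\lambda_js+ij\omega_vt}\Big|\le C_\ep\,mE(s),
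\qquad E(s)=a\sum_{j=0}^Nm^je^{\sigma_js}. \label{lin}
\end{equation}
The same bound holds for the first derivatives. For small $m$ it follows that
$\mathbf u=(u,u_s,u_t)$ obeys $|\mathbf u|\le CE$.

\emph{Step 2: the nonlinear error.} Let $\mathbf U=(U,U_s,U_t)$ and
$\mathbf w=\mathbf U-\mathbf u$. Differentiating Eq.~(\ref{L}) shows that
$|L\mathbf U-\mu\mathbf U|\le C\min(|\mathbf U|,|\mathbf U|^2)$. Hence, for
$s\ge1$,
\begin{equation}
L|\mathbf w|\le\alpha|\mathbf w|+C\big[E^2+\min(|\mathbf w|,|\mathbf w|^2)\big].
\label{err}
\end{equation}
Comparison from the inlet gives first $|U|\le Cae^{2\Lambda s}$ and then
$|U-u|\le Ca^2e^{4\Lambda s}$. By interior estimates,
$|\mathbf w|\le C_\ep a^2\le E^{3/2}$ at $s=1$ when $a$ is small.

With $C$ as in Eq.~(\ref{err}), choose $q\ge2$ such that $(0.8q-1)\alpha\ge3C$.
Choose $\rho\in(0,1)$ such that $C(E^2+4E^3)\le0.2\alpha E^{3/2}$ for $E\le\rho$.
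Put
\[
h=E^{3/2}+h_1,\qquad h_1=\rho^{3/2}(E/\rho)^q .
\]
Since $\sigma_0,\dots,\sigma_N\to\alpha$ as $\ep\to0$, for small $\ep$ we have
\[
Lh-\alpha h\ge0.2\alpha E^{3/2}+(0.8q-1)\alpha h_1 .
\]
Where $E\le\rho$ we have $h\le2E^{3/2}$, and the first term dominates
$C(E^2+h^2)$. Where $E\ge\rho$ we have $E^2+h\le3h_1$, and the second term
dominates $C(E^2+h)$. So $h$ is a supersolution of Eq.~(\ref{err}), and
$|\mathbf w|\le h$ for all $s\ge1$. Wherever $E\le\rho$, the response thus differs
from the sum in Eq.~(\ref{lin}) by at most $(C_\ep m+2\sqrt E)E$.

\emph{Step 3: selection.} The ratio of term $j$ of $E$ to term $j-1$ is
$e^{\Delta_j(s-s_j)}$. Hence there is a margin $M\ge2$, depending on $\ep$, such
that term $j$ exceeds all the others by any prescribed factor on
$[s_j+M,\,s_{j+1}-M]$. Here $s_{N+1}=\infty$. Fix $\rho'\le\rho$, independent of
$\ep$, with $\sqrt{\rho'}$ small compared with $\min|c_j|$. On that interval, as
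long as $E\le\rho'$,
\[
\Big|\frac{U}{\Uin c_jm^je^{\lambda_js+ij\omega_vt}}-1\Big|\le\frac12 ,
\]
so the local ratio is $j$.

At $s_j$ the largest term of $E$ equals $am^{-\beta_j}$. For large $C_\ep$,
Eq.~(\ref{rule}) therefore places the station $\bar s$ with $E(\bar s)=\rho'$ in
$[s_n+M,\,s_{n+1}-M]$. The loop $U(\bar s,\cdot)$ makes $n$ turns and lies in a
fixed closed annulus around the origin. The kinetics carries this annulus into
$|r|\le\eta/2$ in a fixed time $t_1$, without meeting the origin. On
$[\bar s-1,\bar s+t_1+1]$ we have $|\mathbf U|\le CE+h\le C$, so by
Eq.~(\ref{kin}) fluid elements follow the kinetics up to $O(\sqrt\ep)$. The local
ratio is thus $n$ up to $\bar s+t_1$, where $|r|\le\eta$ and $|\theta_t|\le C$.
The Lemma, applied from that station, completes the proof. \hfill$\square$\medskip

Taking $\omega_v=\Omega/n$ gives $N=n$, so every ratio can be reached with
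arbitrarily weak sinusoidal modulation. The zones appear in the order reported in
\cite{MM}, and the transition from ratio $j-1$ to ratio $j$ lies at
\[
x_j\simeq v_0s_j\simeq\frac{v_0^3\,\ln(1/m)}{D\omega_v\,[2\Omega-(2j-1)\omega_v]} .
\]
The sequence ends when the wave saturates or reaches ratio $N$. At fixed $a$,
Eq.~(\ref{rule}) places the threshold of the $n$th tongue at $m$ of order
$a^{1/\beta_n}$. The exponent $\beta_1$ is smallest at $\omega_v=\Omega$, where
$\sigma_1$ is largest. On this route the most effective forcing frequency is
therefore that of the focus, which may be far from $\omega_0$.

These results extend the three observed ratios to all integers, but they do not
cover the particular runs of \cite{MM}. Those used $D=1$ and $v_0=3$, below our
threshold $\sqrt{11}\approx3.32$, and we have not derived the breakup of
saturated waves at that velocity. The bounds on $\ep$ in Theorems 2 and 3 are not
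explicit. In Theorem 3 the fronts break before saturation, and the exponents
$\beta_j$ are of order $v_0^2/D$. That route therefore needs an inlet very close
to the fixed point, with correspondingly little noise. The reversal route works
at finite inlet amplitude, and its tongues keep a finite width as $\ep\to0$.

Equation (\ref{L}) also describes a medium at rest behind a moving boundary, as in
\cite{Miguez}. There the condition $m>1$ means that the boundary retreats during
part of each cycle. Equation (\ref{tongue}) involves the chemistry only through
$\omega_0$, so it could be tested in such an experiment without fitting a kinetic
model.

\end{document}
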